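# Compression Limits of Dense Covariance Samplers: A Short Proof and a Sharp Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Romero, López-Valcarce and Leus on dense samplers states that a random $M\times N$ matrix, applied to $B$ consecutive blocks, almost surely preserves a given $S$-dimensional space of Hermitian Toeplitz (HT) matrices if and only if $S\le M^2(2B-1)$. In this generality the statement is false. We prove it for every HT subspace whenever $B=1$ or $M^2\ge N$, and give counterexamples for all other values of $(M,N,B)$. The proof is one induction on the degree of a polynomial and uses elementary linear algebra. It confirms the published limit for universal samplers and corrects the one for circulant subspaces.

## I. Preliminaries

Suppose that a zero-mean random vector $\mathbf x\in\mathbb C^L$, with $L=NB$, is seen only through

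$$\mathbf y=\bar\Phi\mathbf x,\qquad \bar\Phi=I_B\otimes\Phi,\qquad \Phi\in\mathbb C^{M\times N},\quad 1\le M\le N.$$

Its covariance matrix $\Sigma$ is known to lie in the real span of a linearly independent set $\mathcal S=\{\Sigma_0,\dots,\Sigma_{S-1}\}$ of HT matrices. The question is how large $M$ must be for $\bar\Sigma=\bar\Phi\Sigma\bar\Phi^H$ to determine $\Sigma$.

### A. Related Work and Contributions

According to [1, Theorem 2], if $\mathcal S$ is fixed and $\Phi$ has a continuous distribution, then $\Sigma$ is almost surely determined exactly when

$$S\le R:=M^2(2B-1).\tag{1}$$

The argument in [1, Appendices B and C] builds a basis for the null space of a Kronecker product and intersects that space with three others in turn. The dimensions of the intersections are obtained by assuming general position. We know of no later proof or correction.

The proof below borrows several ideas.

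- Reading a Toeplitz matrix as a functional on polynomials is classical in moment problems.
- Deducing almost-sure identifiability from one example is standard; see [2].
- The induction starts from the two-level pattern of nested arrays [3].
- Its perturbation step is an elementary version of degenerating a rational curve to a curve with a line attached, a technique used for maximal-rank problems by Hirschowitz [4].

The case of all HT matrices with $B=1$ is a maximal-rank problem for rational curves in a product of projective spaces. Such problems are studied by Ballico [5], and no priority is claimed for that case. The count $M^2\ge N$ is a familiar necessary condition in power spectrum estimation [6], [7]. No result of these papers is assumed here.

The contributions are the following.

- We give a short, self-contained proof of [1, Theorem 2] for every triple $(M,N,B)$ for which it is true, with no restriction on $\mathcal S$.
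- For the remaining triples, we show that the largest dimension that guarantees recovery is $M^2$, although (1) still suffices for almost every $\mathcal S$.
- We recover the universal limit of [1], correct the circulant limit, and show that the banded limit needs an additional hypothesis.

### B. Notation

Indices start at zero, $\jmath$ is the imaginary unit, and $^*$ denotes entrywise conjugation. The complex polynomials in $z$ of degree less than $m$ form the $m$-dimensional space $\mathcal P_m$, whose dual is $\mathcal P_m'$. A distribution is *continuous* if it has a density with respect to Lebesgue measure. We use the standard fact that a nonzero polynomial in real variables vanishes only on a set of measure zero.

### C. Paper Structure

Sec. II gives the obstructions to recovery and restates the problem in terms of polynomials. Sec. III contains the theorem, which Secs. IV and V apply to universal and non-universal samplers. Secs. VI and VII comment on the result. The induction is in Appendix A, and a complementary result is proved in Appendix B.

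## II. Theoretical Framework

**Definition 1** (after [1]). The matrix $\bar\Phi$ is an *$\mathcal S$-covariance sampler* if $\Sigma\mapsto\bar\Phi\Sigma\bar\Phi^H$ is injective on the real span of $\mathcal S$. It is *universal* if this map is injective on the space of all HT matrices.

### A. The Role of Periodicity

Repeating the same $\Phi$ on every block creates two obstructions. Condition (1) accounts only for the first.

**Lemma 1.** *The following hold for every $\Phi$.*

1. *If $\bar\Phi$ is an $\mathcal S$-covariance sampler, then $S\le R$.*
2. *The $L\times L$ matrices $F_0,\dots,F_{N-1}$ with entries $(F_s)_{l,l'}=e^{2\pi\jmath s(l-l')/N}$ are linearly independent, circulant and HT. Any $M^2+1$ of them become linearly dependent over $\mathbb R$ after compression.*

*Proof.* 1) The matrix $\bar\Sigma$ is Hermitian and block Toeplitz with $M\times M$ blocks. Such matrices form a real space of dimension $M^2+2(B-1)M^2=R$.

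2) Let $\mathbf u_s=(e^{2\pi\jmath sr/N})_{r=0}^{N-1}$ and let $J$ be the $B\times B$ all-ones matrix. Then $F_s=J\otimes\mathbf u_s\mathbf u_s^H$. These matrices are independent because the $\mathbf u_s$ are orthogonal, and circulant because $N$ divides $L$. Their images are

$$\bar\Phi F_s\bar\Phi^H=J\otimes(\Phi\mathbf u_s)(\Phi\mathbf u_s)^H.$$

All of them lie in $\{J\otimes A: A=A^H\in\mathbb C^{M\times M}\}$, which has real dimension $M^2$. ∎

For example, take $M=1$, $N=B=2$ and $\mathcal S=\{F_0,F_1\}$, so that $S=2\le3=R$. Any $\Phi=[u,v]$ sends $F_0$ to $|u+v|^2J$ and $F_1$ to $|u-v|^2J$. Thus (1) holds and yet no $\Phi$ works, contrary to [1, Theorem 2].

### B. Interpretation

It is convenient to let the two sides of the compression vary independently. For $\Phi,\Psi\in\mathbb C^{M\times N}$, put

$$\phi_{\Phi,\Psi}(\Sigma)=(I_B\otimes\Phi)\,\Sigma\,(I_B\otimes\Psi)^T.$$

The actual compression is $\phi_{\Phi,\Phi^*}$.

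**Lemma 2.** *Let $X$ be a complex space of $L\times L$ matrices. If $\phi_{\Phi,\Psi}$ is injective on $X$ for one pair $(\Phi,\Psi)$, then $\phi_{\Phi,\Phi^*}$ is injective on $X$ for almost every $\Phi$.*

*Proof.* In fixed bases, some minor of order $\dim X$ of the restricted map is a nonzero polynomial $f(\Phi,\Psi)$. The substitution $\Phi=U+\jmath V$, $\Psi=U-\jmath V$ is an invertible linear change of variables. Hence $f(U+\jmath V,U-\jmath V)$ is a nonzero polynomial in $(U,V)$, and it is nonzero for almost all real $U,V$. ∎

Now identify each complex Toeplitz matrix $\Sigma$ with the functional $\sigma\in\mathcal P_{2L-1}'$ defined by

$$\sigma(z^{L-1+l-l'})=(\Sigma)_{l,l'}.$$

This is a linear bijection. Identify the rows of $\Phi$ and $\Psi$ with the polynomials

$$p_i=\sum_{r=0}^{N-1}\Phi_{i,r}z^r,\qquad q_j=\sum_{r=0}^{N-1}\Psi_{j,r}z^{N-1-r}.$$

Entry $(i,j)$ of block $(b,b')$ of $\phi_{\Phi,\Psi}(\Sigma)$ is then

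$$\sum_{r,r'}\Phi_{i,r}\Psi_{j,r'}\,\sigma\big(z^{L-1+(b-b')N+r-r'}\big)=\sigma\big(z^{(B-1+b-b')N}p_iq_j\big).$$

Compression therefore records the values of $\sigma$ on the $R$ *products*

$$z^{kN}p_iq_j,\qquad 0\le i,j<M,\quad 0\le k\le 2B-2.\tag{2}$$

**Definition 2.** A pair $(p,q)$ of $M$-tuples of polynomials *detects* a space $X$ of functionals if no nonzero $\sigma\in X$ vanishes on all the products (2).

Thus $\phi_{\Phi,\Psi}$ is injective on a space of Toeplitz matrices exactly when $(p,q)$ detects that space.

## III. Design of Dense Samplers

By Lemma 2, it is enough to find one detecting pair, and that pair may depend on the subspace.

**Lemma 3.** *Suppose that $B=1$ or $M^2\ge N$. Every subspace $X\subseteq\mathcal P_{2L-1}'$ with $\dim X\le R$ is detected by a pair with $p_i,q_j\in\mathcal P_N$.*

*Proof.* See Appendix A. ∎

**Theorem 1.** *Fix a linearly independent set $\mathcal S$ of $S$ HT matrices, and let $\Phi$ have a continuous distribution.*

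1. *Suppose that $B=1$ or $M^2\ge N$. Then $\bar\Phi$ is almost surely an $\mathcal S$-covariance sampler if $S\le M^2(2B-1)$, and is never one otherwise.*
2. *Suppose that $B\ge2$ and $M^2<N$. Then $\bar\Phi$ is almost surely an $\mathcal S$-covariance sampler if $S\le M^2$, and is never one if $S>M^2(2B-1)$. For each intermediate value of $S$, there is a set $\mathcal S$ for which every $\Phi$ fails.*

*Proof.* In both parts, failure for $S>R$ is Lemma 1.

1) If $S\le R$, apply Lemmas 3 and 2 to the complex span of $\mathcal S$. Compression is almost surely injective on that span, hence on the real span.

2) Let $S\le M^2$. For each $(b,b')$, the $(b,b')$ blocks of the matrices in $\mathcal S$ span a complex space of $N\times N$ Toeplitz matrices of dimension at most $M^2$. By Lemmas 3 and 2 with $B=1$, the map $A\mapsto\Phi A\Phi^H$ is almost surely injective on all of these finitely many spaces. Then $\bar\Sigma=0$ forces every block of $\Sigma$ to vanish.

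Finally, let $M^2<S\le R$. The HT matrices have real dimension $2L-1\ge R$, so $\{F_0,\dots,F_{M^2}\}$ extends to an independent set of $S$ HT matrices. By Lemma 1, every $\Phi$ fails on this set. ∎

The subspaces that defeat condition (1) are exceptional in the following sense.

**Proposition 1.** *Let $M\le N$ and $B$ be arbitrary, and let $S\le R$. For Lebesgue-almost every $S$-tuple $\mathcal S$ of HT matrices, almost every $\Phi$ gives an $\mathcal S$-covariance sampler.*

*Proof.* See Appendix B. ∎

## IV. Universal Covariance Samplers

The universal limit [1, Theorem 5] holds as published.

**Corollary 1.** *A continuously distributed $\Phi$ almost surely gives a universal sampler if $M^2(2B-1)\ge2NB-1$. Otherwise no $\Phi$ does.*

*Proof.* Take a basis of the HT matrices, so that $S=2NB-1$. Necessity is Lemma 1. Since $2NB-1\ge N(2B-1)$, the stated inequality implies $M^2\ge N$, and part 1 of Theorem 1 applies. ∎

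## V. Non-Universal Covariance Samplers

### A. Circulant Covariance Subspace

**Corollary 2.** *Let $\mathcal S$ be a basis of the Hermitian circulant matrices. For every $B$, a continuously distributed $\Phi$ almost surely gives an $\mathcal S$-covariance sampler if $M^2\ge N$. Otherwise no $\Phi$ does.*

*Proof.* If $M^2\ge N$, then $S=NB\le R$ and part 1 of Theorem 1 applies. If $M^2<N$, the subspace contains $F_0,\dots,F_{M^2}$ and Lemma 1 applies. ∎

This replaces the condition $M^2\ge NB/(2B-1)$ of [1, Corollary 1], which is insufficient at $(M,N,B)=(2,6,2)$, for instance. The best compression ratio is $N/\lceil\sqrt N\rceil$. In particular, the factor $\sqrt2$ gain over universal samplers reported in [1] for large $B$ does not occur.

### B. $d$-banded Covariance Subspace

The HT matrices that vanish for $|l-l'|>d$ form a space of dimension $2d+1$. Theorem 1 confirms the condition $2d+1\le R$ of [1, Corollary 2] when $B=1$ or $M^2\ge N$.

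Outside that range the condition can be insufficient. If $d\le N$, then $\bar\Sigma$ is block tridiagonal, so recovery requires $2d+1\le3M^2$. The values $M=1$, $N=d=2$, $B=3$ violate this although $2d+1=R=5$.

## VI. Discussion

The final intersection in [1, Appendix B] treats the kernel of the compression map as being in general position with respect to the span of $\mathcal S$. Randomness of $\Phi$ does not ensure this. When $M^2<N$, Lemma 1 exhibits a fixed space of dimension $M^2+1$ that meets every such kernel nontrivially. The present proof computes no kernel and needs no general-position assumption.

When $B\ge2$, $M^2<N$ and $M^2<S\le R$, Theorem 1 and Proposition 1 show that both outcomes occur. No criterion involving only $(M,N,B,S)$ can therefore cover that range. We do not classify the individual subspaces there, and in particular we do not determine the exact banded limit. The counterexamples do not affect the results of [1] on sparse samplers.

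## VII. Conclusions

Counting dimensions gives the compression limit for every HT subspace exactly when $B=1$ or $M^2\ge N$. This range contains all non-periodic samplers and all universal ones. It is the condition under which the monomials that start the induction leave no gaps.

## Appendix A: Proof of Lemma 3

For $1\le m,n\le N$, a pair has *type* $(m,n)$ if all $p_i\in\mathcal P_m$ and all $q_j\in\mathcal P_n$. Its products (2) lie in $\mathcal P_D$, where

$$D=D(m,n)=m+n-1+(2B-2)N.$$

Such a pair detects the whole of $\mathcal P_D'$ exactly when its products span $\mathcal P_D$.

Call $(m,n)$ *good* if every subspace of $\mathcal P_D'$ of dimension at most $R$ is detected by some pair of type $(m,n)$. This property is symmetric in $m$ and $n$. Since $D(N,N)=2L-1$, we must show that $(N,N)$ is good.

**Start.** Put $c=\min(N,M^2)$, so that $c\ge M$, and take

$$p_i=z^{\min(iM,\,c-M)},\qquad q_j=z^j.$$

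This pair has type $(c-M+1,M)$, for which $D=c+(2B-2)N$. The $p_iq_j$ run through $1,z,\dots,z^{c-1}$. Because $B=1$ or $c=N$, the products (2) run through all monomials of $\mathcal P_D$. Hence $(c-M+1,M)$ is good.

**Step.** *If $(m,n)$ is good, $m<N$ and $n\ge M$, then $(m+1,n)$ is good.*

Write $D=D(m,n)$, and let $X\subseteq\mathcal P_{D+1}'$ have dimension at most $R$.

*Case 1: $X\ne\mathcal P_{D+1}'$.* Point evaluations span $\mathcal P_{D+1}'$, so evaluation at some $t\in\mathbb C$ lies outside $X$. Its multiples are the only functionals that vanish on $(z-t)\mathcal P_D$. Consequently, the map $\sigma\mapsto\tilde\sigma$ defined by

$$\tilde\sigma(f)=\sigma\big((z-t)f\big),\qquad f\in\mathcal P_D,$$

is injective on $X$. Some pair $(p,q)$ of type $(m,n)$ detects its image. Then $((z-t)p,\,q)$ detects $X$.

*Case 2: $X=\mathcal P_{D+1}'$.* Here $D<R$, so some pair $(p,q)$ of type $(m,n)$ has products spanning $\mathcal P_D$. Spanning survives small perturbations, and $n\ge M$, so we may take the $q_j$ to be linearly independent. Their degrees are less than $N$, so the polynomials $z^{kN}q_j$ are independent as well.

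The $R$ products lie in a space of dimension $D<R$, so they satisfy a nontrivial linear relation. Grouping its terms by $i$ gives

$$\sum_i p_ig_i=0,\qquad g_i\in\operatorname{span}\{z^{kN}q_j\}_{k,j}\subseteq\mathcal P_D.\tag{3}$$

By the independence just noted, some $g_i$ is nonzero. Relabel so that $g_0\ne0$, choose $t$ with $g_0(t)\ne0$, and set

$$\tilde p_0=(z-t)p_0+\varepsilon,\qquad \tilde p_i=(z-t)p_i\quad(i\ge1).$$

The pair $(\tilde p,q)$ has type $(m+1,n)$. At $\varepsilon=0$ its products span $(z-t)\mathcal P_D$, so together with $g_0$ they span $\mathcal P_{D+1}$. The products and $g_0$ therefore still span $\mathcal P_{D+1}$ for small $\varepsilon\ne0$. For such $\varepsilon$, relation (3) gives

$$g_0=\varepsilon^{-1}\sum_i\tilde p_ig_i,$$

so $g_0$ is itself a linear combination of the products of $(\tilde p,q)$. These products alone thus span $\mathcal P_{D+1}$, and $(\tilde p,q)$ detects $X$.

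**Conclusion.** Repeating the step leads from $(c-M+1,M)$ to $(N,M)$. By symmetry $(M,N)$ is good, and repeating the step again leads to $(N,N)$. ∎

## Appendix B: Proof of Proposition 1

By Theorem 1, we may assume that $M^2<N$. The products of $p_i=z^{iM}$ and $q_j=z^j$ are then $R$ distinct monomials, so this pair detects the span of the $R$ corresponding coefficient functionals. By Lemma 2, some $\Phi$ makes the compression map have complex rank at least $R$ on the Toeplitz matrices.

The HT matrices span the Toeplitz matrices over $\mathbb C$, so some $S$ of them have independent images $\bar\Sigma_s$. The Gram determinant $\det[\operatorname{tr}(\bar\Sigma_s\bar\Sigma_{s'})]$ is therefore a nonzero polynomial in the real coordinates of $(\mathcal S,\Phi)$. It is nonzero almost everywhere, and Fubini's theorem gives the claim. ∎
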